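\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cgo}{\gt C(\g_1)}
\newcommand{\LS}{$(\star)$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
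\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}
\vskip1ex

\title[Differential operators annihilating invariants]
{Symmetric pairs and the differential operators annihilating their invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over $\C$. Let $\g=\g_0\oplus\g_1$ be the decomposition of a reductive
Lie algebra defined by an involution, and let $G_0$ be the connected group of inner
automorphisms corresponding to $\g_0$. Fix a Cartan subspace $\gt c\subset\g_1$ and
put $n=\dim\g_1$, $r=\dim\gt c$. The commuting variety of the symmetric pair $(\g,\g_0)$,
\[
\cgo=\{(x,y)\in\g_1\times\g_1\mid [x,y]=0\},
\]
has dimension $n+r$. Its {\it principal component} is
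$\gt C_0=\overline{G_0(\gt c\times\gt c)}$.

The equations of $\cgo$ are the symbols of the vector fields $\tau(\xi)$, $\xi\in\g_0$,
given by the action on $\g_1$. Let $\cD$ be the algebra of differential operators on
$\g_1$ with polynomial coefficients, and let
$\cK=\{P\in\cD\mid P(\C[\g_1]^{G_0})=0\}$. This paper is about the equality
\[
\cK=\cD\,\tau(\g_0). \eqno{(\star)}
\]
It says that every linear differential equation satisfied by all the invariant
polynomials is a formal consequence of invariance. When it holds, $\cK$ annihilates
every locally invariant distribution on a real form of $\g_1$. For the adjoint
representation, this circle of questions goes back to Harish-Chandra.

Panyushev and Yakimova \cite{PY} give \LS\ as a reason for studying the irreducibility
of $\cgo$. Indeed, \LS\ holds if the equations $[x,y]=0$ define an integral scheme.
Integrality is difficult to prove, see \cite{SY} for the usual commuting scheme, and
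$\cgo$ has turned out to be reducible for many pairs \cite{PY,Bu}. By other methods,
\LS\ has been established
\begin{itemize}
\item for the pairs $(\gt q\oplus\gt q,\gt q)$, by Levasseur and Stafford \cite{LS2};
\item for the other pairs that are {\it nice} in the sense of Sekiguchi, by the same
authors \cite{LS3}. These are the pairs of maximal rank,
$(\gt{sl}_{2p},\gt{sl}_p{\oplus}\gt{sl}_p{\oplus}\gt t_1)$,
$(\gt{so}_{2p+2},\gt{so}_p{\oplus}\gt{so}_{p+2})$, and
$(E_6,\gt{sl}_6{\oplus}\gt{sl}_2)$;
\item for $(\gt{sl}_{2p},\gt{sp}_{2p})$, $(\gt{so}_{2p},\gt{so}_{2p-1})$, and
$(E_6,F_4)$, by Bellamy, Levasseur, Nevins, and Stafford \cite{BLNS}, see
Remark~\ref{simple}.
\end{itemize}
In all these cases $\cgo$ is irreducible. Moreover, they are exactly the cases in
which the algebra of radial parts is simple \cite{BLNS}, so an argument based on
simplicity cannot go further.

We decide \LS\ for most of the other symmetric pairs. The answer is not governed by
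the irreducibility of $\cgo$.

\begin{main}
Let $1\le p\le q$.
\begin{itemize}
\item[\sf (i)] For $(\gt{sl}_{p+q},\gt{sl}_p\oplus\gt{sl}_q\oplus\gt t_1)$, equality
\LS\ holds if and only if $q=p$ or $q>2p$.
\item[\sf (ii)] It holds for $(\gt{sp}_{2p+2q},\gt{sp}_{2p}\oplus\gt{sp}_{2q})$ if $q\ge 2p$.
\item[\sf (iii)] It holds for all the pairs $(\gt{so}_{p+q},\gt{so}_p\oplus\gt{so}_q)$.
\item[\sf (iv)] It fails for $(F_4,\gt{so}_9)$, $(E_6,\gt{so}_{10}\oplus\gt t_1)$,
$(E_7,\gt{so}_{12}\oplus\gt{sl}_2)$, and $(E_8,E_7\oplus\gt{sl}_2)$.
\end{itemize}
Whenever \LS\ holds, the characteristic variety of $\cD/\cD\tau(\g_0)$ is $\gt C_0$.
\end{main}

The main point is the positive statements in (i) and (ii). For $q>2p$, the commuting
variety in (i) has at least $2p+1$ irreducible components \cite[Sect.\,4]{PY}, and the
varieties in (ii) are reducible as well \cite{Bu}. Thus all the non-principal
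components disappear when the quadrics are replaced by vector fields. In (i), this
happens from the exact threshold $q=2p+1$ onwards.

The classification obtained is not complete. For simple $\g$, three cases are left
open: the pairs in (ii) with $2\le p\le q<2p$, the pairs $(\gt{so}_{2m},\gt{gl}_m)$
with $m\ge 5$, and $(E_7,E_6\oplus\gt t_1)$. Every other case is covered by the Main
Theorem or by the results listed above. In particular, the problem is solved for all
involutions in types $A$, $B$, $G_2$, $F_4$, $E_6$, and $E_8$. In rank one, \LS\ fails
only for $(\gt{sl}_3,\gt{gl}_2)$ and $(F_4,\gt{so}_9)$. We claim no novelty for the
rank one examples $(\gt{so}_{q+1},\gt{so}_q)$ and $(\gt{sl}_3,\gt{gl}_2)$,
cf.~\cite{LS3}.

In Section~\ref{s1}, we restate \LS\ as a purity property of $\cD/\cD\tau(\g_0)$ and
show that it passes to sub-symmetric pairs. In Section~\ref{s2}, we give a sufficient
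condition for a commuting pair outside $\gt C_0$ to lie in the characteristic variety.
This yields the negative statements. For $E_7$ and $E_8$, we use the principal
nilpotent pair considered in \cite{PY}.

In Section~\ref{s3}, we study a one-parameter family of twisted $\cD$-modules on a
Grassmannian of matrix pencils. Purity is easy to prove for an irrational parameter.
It spreads to all but finitely many parameters, and then descends to every positive
integer by a projectivity argument. In Section~\ref{s4}, a reductive dual pair
connects cases (i) and (ii) with the parameters $q-2p$ and $q-2p+1$. The orthogonal
case is much easier and is treated at the end of that section. Section~\ref{s5}
explains where the method stops.

\section{Purity and sub-symmetric pairs}\label{s1}

Let $\cF\ne0$ be a coherent module over a sheaf of (twisted) differential operators on
a smooth equidimensional variety $X$. We call $\dim\Ch\cF-\dim X$ the {\it defect} of
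$\cF$. A module is {\it $d$-pure} if all its non-zero coherent submodules have defect
$d$. We use the following standard facts, see \cite[App.\,IV]{Bj} and
\cite[Ch.\,2]{Ka}. The defect is $\dim X-j$, where $j$ is the least integer with
$\mathcal Ext^j(\cF,\cD_X)\ne0$. The module $\cF$ is $d$-pure if and only if
\begin{equation}\label{ext}
\mathcal Ext^j(\mathcal Ext^j(\cF,\cD_X),\cD_X)=0\quad\text{for all } j\ne\dim X-d,
\end{equation}
and then $\Ch\cF$ is equidimensional. Hence purity is a local property. For affine
$X$, both defect and purity are preserved by isomorphisms of the rings of operators.
Purity is also preserved by smooth pull-back, since such a pull-back is, \'etale
locally, the external product with the structure sheaf of an affine space.

For a module over a Weyl algebra, let $\Ch_B$ denote the characteristic variety for
the Bernstein filtration. Its components are coisotropic \cite{Ga}. Set
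\[
\cM=\cD/\cD\tau(\g_0),
\]
and identify $T^*\g_1$ with $\g_1\times\g_1$ by an invariant form. The left ideal
$\cD\tau(\g_0)$ is stable under dilations of $\g_1$. Therefore
$\Ch_B\cM=\Ch\cM\subset\cgo$.

\begin{lm}\label{pure}
The following conditions are equivalent: equality \LS\ holds; $\cM$ is torsion-free
over $\C[\g_1]$; $\cM$ is $r$-pure. They imply that $\Ch\cM=\gt C_0$.
\end{lm}
\begin{proof}
Let $\pi=(f_1,\dots,f_r):\g_1\to\C^r$ be the quotient morphism and $\delta$ the
discriminant. On $\Omega=\{\delta\ne0\}$, the map $\pi$ is smooth and $\tau(\g_0)$
spans its vertical tangent bundle. Hence $\cM|_\Omega$ is locally a free $\cO$-module
on the monomials in the $\partial/\partial f_i$, and no non-zero section of it
annihilates $\C[f_1,\dots,f_r]$. Since $\cD/\cK$ is torsion-free, it follows that
$T=\cK/\cD\tau(\g_0)$ is the torsion submodule of $\cM$ and is supported on
$\{\delta=0\}$.

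Furthermore, $\gr\cM|_\Omega$ is the coordinate ring of a vector bundle of rank $r$
over $\Omega$, which is dense in $\gt C_0$. So the characteristic variety of a
submodule not contained in $T$ contains $\gt C_0$. On the other hand, each fibre of
$\pi$ consists of finitely many orbits \cite{KR}. The part of $\cgo$ over such a fibre
is the union of their conormal bundles, so it has dimension $n$. Thus the part of
$\cgo$ over $\{\delta=0\}$ has dimension less than $n+r$. Consequently, a non-zero
submodule has defect $r$ unless it lies in $T$, in which case its defect is smaller.
This proves the equivalence, and the last claim follows from equidimensionality.
\end{proof}

\begin{rmk}\label{simple}
For the pairs in the list of known cases, the ring $\cM^{G_0}$ is simple
\cite{BLNS}. This implies \LS. Indeed, $\ad\delta$ is locally nilpotent and $T$ is
finitely generated over $\cD$, so $T\delta^k=0$ for some $k$. The annihilator of $T$
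in $\cM^{G_0}$, acting on the right, is therefore a non-zero ideal. Hence $T=0$.
\end{rmk}

The next lemma is the usual descent along a slice, cf.~\cite{LS3}.

\begin{lm}\label{slice}
Equality \LS\ holds for a direct sum of symmetric pairs if and only if it holds for
each summand. If it holds for $(\g,\g_0)$, then it holds for $(\g_h,\g_{0,h})$ for
every semisimple $h\in\g_1$.
\end{lm}
\begin{proof}
The module of a direct sum is the external product of the modules of the summands, so
the first claim follows from Lemma~\ref{pure}.

Let $\cM_h$ be the module associated with $(\g_h,\g_{0,h})$. Let $U\subset\g_{1,h}$ be
the set of $x$ such that $\ad x:\g_0/\g_{0,h}\to\g_1/\g_{1,h}$ is bijective. It is an
open neighbourhood of $h$, and the action map $a:G_0\times U\to\g_1$ is smooth. The
module $a^*\cM$ is the quotient of $\cD_{G_0\times U}$ by the left ideal generated by
$\Ker da$ and the vector fields along $G_0$. At $(1,x)$, we have
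$\Ker da=\{(\xi,-[\xi,x])\mid\xi\in\g_{0,h}\}$. Therefore
$a^*\cM=\cO_{G_0}\boxtimes\cM_h|_U$. As $a$ is flat, $\cM_h$ has no torsion on $U$.
The support of the torsion of $\cM_h$ is closed and is stable under dilations and
under translation by $h$. It does not contain $h$, so it is empty.
\end{proof}

\section{Rigid commuting pairs and the failure of \LS}\label{s2}

In this section $\g$ is simple and $\g_1\ne 0$. We regard $\cD$ as the Weyl algebra of
the symplectic space $\VV=\g_1\times\g_1=\g_1\otimes\C^2$. The symmetrised quadratic
elements of $\cD$ form the Lie algebra $\gt{sp}(\VV)$. So an element of $\gt{sp}(\VV)$
is at once a linear transformation, a quadric, and a differential operator. This
algebra contains $\tau(\g_0)\simeq\g_0$, because $\g_0$ acts on $\g_1$ with trace
zero. It also contains the algebra $\gt s=\gt{sl}_2$ acting on $\C^2$, whose quadrics
are spanned by $(x,x)$, $(x,y)$, and $(y,y)$.

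The following lemma is in the spirit of the theory of good Lagrangians \cite{SKKO}.
A Lie algebra is {\it perfect} if it equals its derived algebra; the zero algebra is
allowed.

\begin{lm}\label{wkb}
Let $\gt a\subset\gt{sp}(\VV)$ be a subalgebra and $z\in\VV$ a common zero of its
quadrics. Suppose that $\dim\gt az=n$ and that the stabiliser $\gt a_z$ is perfect.
Then $z\in\Ch_B(\cD/\cD\gt a)$.
\end{lm}
\begin{proof}
Let $\Lambda$ be the analytic germ of the orbit of $z$. The quadrics of $\gt a$ vanish
on $\Lambda$, so $\Lambda$ is isotropic, and hence Lagrangian. In suitable linear
Darboux coordinates $(x,\zeta)$, it is given by $\zeta=d\phi(x)$, with $\phi$
holomorphic near $x_0=x(z)$. Let $\hat\cO$ be the ring of formal power series at
$x_0$. The formulas
\[
x_i\mapsto\varepsilon^{-1}x_i,\qquad
\partial_i\mapsto\varepsilon^{-1}\frac{\partial\phi}{\partial x_i}+\varepsilon\partial_i
\]
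define an action of $\cD$ on $\hat\cO((\varepsilon))$. An operator of Bernstein degree
$k$ with symbol $\sigma$ acts as $\varepsilon^{-k}\sigma(x,d\phi)$ plus terms of higher
order in $\varepsilon$. For $a\in\gt a$ this leading term vanishes, and $a$ acts as
$L_a+\varepsilon^2Q_a$. Here $L_a$ is an operator of order at most one, whose vector
field is the restriction to $\Lambda$ of the Hamiltonian field of $a$.

The map $a\mapsto L_a$ is a representation of $\gt a$ in $\hat\cO$, and its vector
fields span the tangent space at $x_0$. The stabiliser $\gt a_z$ acts on the residue
field of $\hat\cO$ by a character, which must be trivial. Evaluation at $x_0$ thus
gives a homomorphism $\hat\cO\to\Hom_{\gt a_z}({\bf U}(\gt a),\C)$. It is bijective by
the Poincar\'e--Birkhoff--Witt theorem. By Shapiro's lemma, there is an invariant
$u_0\in\hat\cO$ with $u_0(x_0)=1$, and $H^1(\gt a,\hat\cO)=H^1(\gt a_z,\C)=0$. The
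obstructions to lifting $u_0$ modulo successive powers of $\varepsilon^2$ lie in this
group. Hence there is a series $u=\sum_{j\ge0}\varepsilon^{2j}u_j$ annihilated by
$\gt a$. If $P\in\cD\gt a$ has symbol $\sigma$, then $Pu=0$ gives
$\sigma(x,d\phi)u_0=0$. Thus $\sigma(z)=0$.
\end{proof}

\begin{prop}\label{fail}
Put $\gt a=\g_0\oplus\gt s$. Let $z=(x,y)\in\cgo$, and assume that the Killing form
vanishes on the span of $x$ and $y$.
\begin{itemize}
\item[\sf (i)] If $z\notin\gt C_0$, $\dim\gt az=n$, and $\gt a_z$ is perfect, then \LS\ fails.
\item[\sf (ii)] If $\dim\g_0z=n$ and either $\gt a_z$ or $\g_{0,z}$ is perfect, then \LS\ fails.
\end{itemize}
\end{prop}
\begin{proof}
In case (i), Lemma~\ref{wkb} gives $z\in\Ch_B(\cD/\cD\gt a)\subset\Ch\cM$, and
Lemma~\ref{pure} applies. Consider (ii). The $G_0$-orbits in
$G_0(\gt c\times\gt c)$, and hence in $\gt C_0$, have dimension at most $n-r$. So
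$z\notin\gt C_0$. Since $\gt az$ is isotropic, it equals $\g_0z$. Therefore
$\gt a_z/\g_{0,z}\simeq\gt s$, and $\gt a_z$ is perfect if $\g_{0,z}$ is. Now apply (i).
\end{proof}

Commuting pairs with $\dim\g_0z=n$ are the rigid pairs used by Bulois \cite{Bu} to
prove reducibility. What matters here, in addition, is the structure of the
stabiliser. In each example below, $x$ and $y$ have the same positive degree for a
grading of $\g$, so the assumption on the Killing form is satisfied.

\begin{ex}\label{exA}
$(\g,\g_0)=(\gt{sl}_{p+q},\gt{sl}_p\oplus\gt{sl}_q\oplus\gt t_1)$ with $p<q\le2p$.

Here $\g_1=\Hom(E,F)\oplus\Hom(F,E)$, where $\dim E=p$ and $\dim F=q$. Suppose first
that $q=2p$. Take $x,y\in\Hom(E,F)$ such that $(x,y):E\oplus E\to F$ is bijective.
Then $[x,y]=0$, $\g_{0,z}\simeq\gt{sl}_p$, and $\dim\g_0z=4p^2=n$. So \LS\ fails by
Proposition~\ref{fail}(ii). In general, take $h\in\gt c$ with exactly $2p-q$ non-zero
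standard coordinates. Then $(\g_h,\g_{0,h})$ has a direct summand of the same kind
with parameters $(q-p,\,2(q-p))$, and \LS\ fails by Lemma~\ref{slice}.
\end{ex}

\begin{ex}\label{exF}
$(\g,\g_0)=(F_4,\gt{so}_9)$.

Write $\C^9=U\oplus\C^3\oplus U^*$ with $U$ isotropic of dimension 3. The resulting
grading of $\g_0$ has degrees from $-2$ to $2$. The spinor module
$\g_1=\Lambda U\otimes\C^2$ has degrees $\pm\frac12,\pm\frac32$. Let $z$ be a basis of
the two-dimensional subspace $\Sigma$ of degree $\frac32$. For degree reasons,
$[\Sigma,\Sigma]=0$. The normaliser of $\Sigma$ in $\g_0$ is the maximal parabolic
subalgebra preserving $U$, and it maps onto $\gt{gl}(\Sigma)$. The kernel is
\[
\g_{0,z}=\gt{sl}(U)\ltimes\bigl((U\otimes\C^3)\oplus\Lambda^2U\bigr).
\]
This algebra is perfect and has dimension 20. Thus $\dim\g_0z=16=n$, and \LS\ fails.
\end{ex}

\begin{ex}\label{exE6}
$(\g,\g_0)=(E_6,\gt{so}_{10}\oplus\gt t_1)$.

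Here $\g_1=\g(1)\oplus\g(-1)$, where $\g(1)$ is abelian and is a half-spinor module.
The algebra $\gt a=\gt{so}_{10}\oplus\gt{gl}_2$ has an open orbit in
$\g(1)\otimes\C^2$, with stabiliser $G_2\oplus\gt{sl}_2$ \cite[\S\,7]{SK}. This orbit
has dimension $32=n$. By \cite[Sect.\,4]{PY}, a generic point of $\g(1)\times\g(1)$ is
not in $\gt C_0$. So \LS\ fails by Proposition~\ref{fail}(i).
\end{ex}

\begin{ex}\label{exE78}
$(\g,\g_0)=(E_7,\gt{so}_{12}\oplus\gt{sl}_2)$ or $(E_8,E_7\oplus\gt{sl}_2)$.

We follow the construction of \cite[Sect.\,5]{PY}. Let $\cR(a,b)$ be the simple
$\gt{sl}_3$-module with highest weight $(a,b)$. For Dynkin's maximal subalgebra
$\gt{sl}_3\subset E_7$, one has
\[
E_7=\cR(1,1)\oplus\cR(4,4),\qquad
E_8=E_7\oplus\gt s''\oplus\C^2\otimes\bigl(\cR(6,0)\oplus\cR(0,6)\bigr),
\]
where $\gt s''\simeq\gt{sl}_2$ is the centraliser of $E_7$ and $\C^2$ is its standard
module. Let $h\in\gt{sl}_3$ be the first fundamental coweight. Let $z=(x,y)$ be a
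basis of its $1$-eigenspace in $\gt{sl}_3$, and let $\gt s'\simeq\gt{sl}_2$ be the
derived algebra of its centraliser in $\gt{sl}_3$. The involution $(-1)^{\ad h}$ has
traces $0,5,4,4$ on the four modules $\cR(a,b)$ above. So $\dim\g_0-\dim\g_1$ equals
$5$ for $E_7$ and $24$ for $E_8$, which identifies the two symmetric pairs.

The vectors of $\cR(a,b)$ annihilated by $x$ and $y$ form a simple $\gt s'$-module
$S^b$ of dimension $b+1$, on which $h$ acts by $(2a+b)/3$. Hence
\[
\g_{0,z}=S^4\quad\text{for }E_7,\qquad
\g_{0,z}=S^4\oplus\gt s''\oplus\C^2\otimes(S^0\oplus S^6)\quad\text{for }E_8 .
\]
The dimensions are $5$ and $24$, so $\dim\g_0z=n$ in both cases. The action of
$\gt s'$ on $z$ is compensated by that of $\gt s$. Thus $\gt a_z$ is the sum of
$\g_{0,z}$ and a diagonal copy of $\gt s'$. It is the sum of a semisimple subalgebra
and non-trivial simple modules over that subalgebra, so it is perfect. Again \LS\ fails.
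\end{ex}

\section{Twisted differential operators and matrix pencils}\label{s3}

We treat two cases together. In both, $W=E\otimes\C^2$.
\begin{itemize}
\item[\sf (A)] $\dim E=p$, $H={\rm GL}(E)$, and $X$ is the Grassmannian of
$p$-dimensional subspaces of $W$.
\item[\sf (C)] $E$ is symplectic of dimension $2p$ and $H={\rm Sp}(E)$. The product of
the symplectic forms on $E$ and $\C^2$ is a symmetric form on $W$. We let $X$ be the
variety of all its maximal isotropic subspaces; it has two connected components.
\end{itemize}
Let $\cL$ be the ample $H$-equivariant line bundle on $X$ with fibre
$\det E\otimes\det I^*$ at $I$. For $s\in\C$, let $\cD_s$ be the sheaf of differential
operators on $\cL^s$, and set
\[
\cM_s=\cD_s/\cD_s\h,\qquad \h={\rm Lie}\,H .
\]
This is an $H$-equivariant $\cD_s$-module. Since $H$ is connected, so are all its
subquotients. We shall show that $\cM_\ell$ is $p$-pure for all integers $\ell\ge1$.

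For a line $t\subset\C^2$, the determinant of $I\to W/(E\otimes t)\simeq E$ is an
invariant section $f_t$ of $\cL$. The open set $X_t=\{f_t\ne0\}$ consists of graphs.
It is $H$-isomorphic to $\gt{gl}(E)$ in case (A), and to the space of self-adjoint
operators on $E$ in case (C). The section $f_t$ trivialises the twist. So
$\cM_s|_{X_t}$ is the module $\cM$ of the pair
$(\gt{gl}_p\oplus\gt{gl}_p,\gt{gl}_p)$ or $(\gt{gl}_{2p},\gt{sp}_{2p})$, respectively.
By \cite{LS2,BLNS} and Lemmas~\ref{pure} and~\ref{slice},
\begin{equation}\label{reg}
\cM_s|_{X_t}\ \text{ is $p$-pure for all $s$ and $t$.}
\end{equation}
It remains to control the set of singular pencils $Z=X\setminus\bigcup_tX_t$. We do
this by counting weights of destabilising one-parameter subgroups, an idea used in a
similar way in \cite{MN}.

\begin{lm}\label{beta}
For each $I\in Z$, there is a one-parameter subgroup $\beta$ of the stabiliser $H_I$
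whose weight on $\cL_I$ is positive and whose weights on $T_IX/\h I$ are non-negative.
\end{lm}
\begin{proof}
The two projections $I\to E$ define a representation $R$ of the Kronecker quiver, with
automorphism group ${\rm GL}(E)_I$. The normal space at $I$ to the ${\rm GL}(E)$-orbit
in the full Grassmannian is $\Ext^1(R,R)$. Decompose $R$ into indecomposables
$R_j=(I_j\rightrightarrows E_j)$, and put $e_j=\dim E_j-\dim I_j$. By Kronecker's
classification \cite[3.2]{Ri}, $e_j$ equals $1$, $0$, or $-1$ according as $R_j$ is
preprojective, regular, or preinjective. Also, $\Ext^1(R_j,R_k)=0$ if $e_j>e_k$.
Regular pencils have non-zero determinant, so some $e_j$ is non-zero. Let $\beta$ act
on $E_j$ with weight $e_j$. Its weight on $\cL_I$ is $\sum e_j^2>0$, and its weight on
$\Ext^1(R_j,R_k)$ is $e_k-e_j$. This settles case (A).

In case (C), we have $I=I^\perp$, so ${\rm GL}(E)_I$ is stable under the involution
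$g\mapsto(g^*)^{-1}$. It has a maximal torus stable under this involution
\cite[7.5]{St}, and we take the $E_j$ to be the weight spaces of that torus. Taking
adjoints permutes the projections onto the $E_j$, say $j\mapsto j'$. Then
$E_j\otimes\C^2$ and $E_{j'}\otimes\C^2$ are dual, and $I_{j'}$ is the annihilator of
$I_j$. Hence $e_{j'}=-e_j$, and $\beta$ takes values in ${\rm Sp}(E)$. Finally, $X$ is
the fixed locus of $I\mapsto I^\perp$. So $T_IX/\h I$ is the subspace of $\Ext^1(R,R)$
fixed by the induced involution.
\end{proof}

\begin{lm}\label{weights}
Let $\cF$ be a subquotient of $\cM_s$ supported on $Z$. Then $\cF=0$ in each of the
following cases:
\begin{itemize}
\item[\sf (i)] $s\notin\mathbb Q$;
\item[\sf (ii)] $s$ is a positive integer and $\cF$ is a quotient of $\cM_s$.
\end{itemize}
\end{lm}
\begin{proof}
Assume that $\cF\ne0$. Restrict to an $H$-stable open subset of $X$ in which the
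support $S$ of $\cF$ is non-empty, smooth, and irreducible. Let $N$ be the normal
bundle of $S$, and let $\cF_j\subset\cF$ be the subsheaf annihilated by the $(j+1)$-th
power of the ideal of $S$. By Kashiwara's theorem \cite{Ka},
$\cF_j/\cF_{j-1}\simeq\cF_0\otimes S^jN$, and $\cF_0$ is a coherent module over
twisted differential operators on $S$. By generic freeness, $\cF_0$ is a non-zero free
$\cO_S$-module on a dense open subset.

Take a general point $I\in S$ and $\beta$ as in Lemma~\ref{beta}. Let $w>0$ be the
weight of $\beta$ on $\cL_I$. The space $N_I$ is a quotient of $T_IX/\h I$, so its
weights are non-negative integers. Let $\nu$ be their sum. We claim that the generator
$\xi\in\h$ of $\beta$ acts on the fibre $\cF_0(I)$ by the scalar
\begin{equation}\label{scalar}
sw+\nu .
\end{equation}
Indeed, choose local coordinates $y_i,z_k$ such that $S=\{y=0\}$. Then $\xi$ acts as
$\sum a_i\partial_{y_i}+\sum b_k\partial_{z_k}+sc$, where $a_i|_S=0$, $b_k(I)=0$, and
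$c(I)=w$. The second sum induces zero on the fibre. On $\cF_0$, the first sum is
multiplication by $-\sum\partial a_i/\partial y_i$. Its value at $I$ is minus the
trace of $\xi$ on $N_I^*$, that is, $\nu$.

The action of $\xi$ on $\cF_0(I)\ne0$ integrates to $\C^*$, so \eqref{scalar} is an
integer. This is impossible in case (i). In case (ii), $\cF$ is generated by an
invariant section $u$. Let $j$ be minimal such that $u\in\cF_j$ at the generic point
of $S$. For general $I$, the class of $u$ is a non-zero $\beta$-fixed vector in
$\cF_0(I)\otimes S^jN_I$. But all the weights of this space are at least $sw>0$.
\end{proof}

\begin{lm}\label{generic}
The module $\cM_s$ is $p$-pure for all but finitely many $s\in\C$.
\end{lm}
\begin{proof}
For $s\notin\mathbb Q$, Lemma~\ref{weights}(i) shows that $\cM_s$ has no non-zero
subquotient supported on $Z$. Consider the filtration of $\cM_s$ by defect. By
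\eqref{reg}, its graded pieces of defect different from $p$ are supported on $Z$.
Hence they vanish, and $\cM_s$ is $p$-pure.

Cover $X$ by finitely many open cells. On such a cell, every $\cD_s$ is identified
with the same Weyl algebra $D$, and $\h$ acts by operators depending polynomially on
$s$. So the modules $\cM_s$ are the specialisations of one cyclic $D[s]$-module $M$.
Put $M^j=\Ext^j(M,D[s])$ and $M^{ij}=\Ext^i(M^j,D[s])$. These modules are finitely
generated, and only finitely many are non-zero. By generic freeness, there is a
non-zero $b\in\C[s]$ such that $M$ and all the $M^j$, $M^{ij}$ become free over
$\C[s][b^{-1}]$. Their formation then commutes with specialisation at any point where
$b\ne0$. For $j\ne\dim X-p$, criterion \eqref{ext} shows that $M^{jj}$ has zero fibre
at every such irrational point. Hence $M^{jj}[b^{-1}]=0$, and \eqref{ext} holds
whenever $b(s)\ne0$.
\end{proof}

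\begin{thm}\label{pencil}
The module $\cM_\ell$ is $p$-pure for every integer $\ell\ge1$.
\end{thm}
\begin{proof}
Put $\cP_\ell=\cL^{-\ell}\otimes\cM_\ell$. This is an equivariant $\cD_X$-module,
locally isomorphic to $\cM_\ell$. For any equivariant $\cD_X$-module $\cF$, we have
\[
\Hom(\cP_\ell,\cF)=H^0(X,\cL^\ell\otimes\cF)^H .
\]
The right-hand side is exact in $\cF$. This follows from the reductivity of $H$ and
the Beilinson--Bernstein theorem \cite{BB}, applied after pulling back to the full
flag variety. So $\cP_\ell$ is projective.

By Lemma~\ref{generic}, $\cP_{\ell+k}$ is $p$-pure for some $k>0$. Choose lines
$t_1,\dots,t_m$ such that the sets $X_{t_i}$ cover $X\setminus Z$. If $u$ is the
canonical generator of $\cM_\ell$, then the invariant sections $f_{t_i}^k\otimes u$
define a homomorphism
\[
\cP_{\ell+k}^{\oplus m}\longrightarrow\cP_\ell .
\]
It is surjective outside $Z$, hence surjective by Lemma~\ref{weights}(ii). Therefore
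it splits, and $\cP_\ell$ is a submodule of a $p$-pure module.
\end{proof}

\section{Equality \LS\ for three classical series}\label{s4}

Keep $E$, $W$, $H$, and $X$ as in Section~\ref{s3}. We attach to each of the two cases
a symmetric pair of rank $p$ and an integer $\ell\ge1$.
\begin{itemize}
\item[\sf (A)] $(\g,\g_0)=(\gt{sl}_{p+q},\gt{sl}_p\oplus\gt{sl}_q\oplus\gt t_1)$ with
$q>2p$, and $\ell=q-2p$. If $\dim F=q$, then
$\VV=\Hom(F,W)\oplus\Hom(W,F)$. Put $\gt k=\gt{gl}(F)$ and $\gt k'=\gt{sl}(W)$.
\item[\sf (C)] $(\g,\g_0)=(\gt{sp}_{2p+2q},\gt{sp}_{2p}\oplus\gt{sp}_{2q})$ with
$q\ge2p$, and $\ell=q-2p+1$. If $F$ is symplectic of dimension $2q$, then
$\VV=\Hom(F,W)$. Put $\gt k=\gt{sp}(F)$ and $\gt k'=\gt{so}(W)$.
\end{itemize}
Points of $\VV$ are written as $(y,\eta)$ in case (A) and as $y$ in case (C). The
algebras $\gt k$ and $\gt k'$ are commuting subalgebras of $\gt{sp}(\VV)\subset\cD$,
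and
\[
\tau(\g_0)=\gt k\oplus\h',\qquad\text{where }\ \h'=[\h,\h]\subset\gt k'.
\]
The quadrics of $\gt k$ vanish if and only if $\eta y=0$ in case (A), and if and only
if $\im y$ is isotropic in case (C). For the classical facts on these dual pairs used
below, see \cite{Ho,LS1}.

For $I_0\in X$, consider the following quotient of $\VV$:
\[
Y=\Hom(F,W/I_0)\oplus\Hom(I_0,F)\ \text{ in case (A)},\qquad
Y=\Hom(F,W/I_0)\ \text{ in case (C)}.
\]
The kernel of $\VV\to Y$ is Lagrangian. A choice of $I_\infty\in X$ complementary to
$I_0$ provides a Lagrangian complement, and hence an isomorphism $\cD\simeq\cD(Y)$. In
this way $\cM$ becomes a $\cD$-module on $Y$. Let $Y^\circ\subset Y$ be the open set
where the linear maps in question have the maximal rank $\dim E$.

\begin{prop}\label{chart}
For every $I_0\in X$, the module $\cM|_{Y^\circ}$ is $p$-pure.
\end{prop}
\begin{proof}
Write $\gt k'=\gt n^-\oplus\gt l\oplus\gt n$. Here $\gt l$ preserves $I_0$ and
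$I_\infty$, while $\gt n$ annihilates $I_0$ and maps $I_\infty$ to $I_0$. The elements
of $\gt n$ act on $\C[Y]$ as multiplication operators. They are the components of the
map $\rho:Y\to\gt n^*$ given by $(\bar y,\bar\eta)\mapsto\bar y\bar\eta$ or
$\bar y\mapsto\bar y\bar y^*$. The algebra $\gt k$ acts on $Y$ by vector fields, and
$\C[Y]^{\gt k}=S(\gt n)$ by the fundamental theorems of invariant theory. So $\gt k'$
acts on $S(\gt n)$ through a homomorphism $\psi:\gt k'\to\cD(\gt n^*)$.

The map $\rho$ is smooth on $Y^\circ$. The stabiliser in $\gt k$ of a point of
$Y^\circ$ is $\Hom(F/\im\bar\eta,\Ker\bar y)$ or $S^2(\Ker\bar y)$. Counting
dimensions, we see that $\gt k$ spans the vertical tangent bundle of $\rho$ on
$Y^\circ$. Thus $\cD/\cD\gt k=\rho^*\cD_{\gt n^*}$ on $Y^\circ$. A section of the
latter sheaf is determined by its action on $S(\gt n)$, so the class of $\xi\in\gt k'$
is $1\otimes\psi(\xi)$. It follows that, on $Y^\circ$,
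\begin{equation}\label{pull}
\cM\simeq\rho^*\bigl(\cD_{\gt n^*}/\cD_{\gt n^*}\psi(\h')\bigr).
\end{equation}

Let $\chi(\xi)=\tr(\xi|_{I_0})=-\tr(\xi|_{I_\infty})$ for $\xi\in\gt l$. The function
$1$ is annihilated by $\gt n^-$, and $\xi\in\gt l$ multiplies it by
$\frac12\tr(\xi|_{Y^*})=q\chi(\xi)$. So $\psi$ makes $S(\gt n)$ the generalised Verma
module induced from the character $q\chi$ of $\gt l\oplus\gt n^-$.

Now consider the open cell $U=\exp(\gt n)I_\infty\simeq\gt n$ in $X$, and trivialise
$\cL$ on it by an $\gt n$-invariant section. The $\cD_\ell$-module of delta-functions
at $I_\infty$ is $S(\gt n)\delta_{I_\infty}$. The action on this module identifies
$\cD_\ell(U)$ with $\cD(\gt n^*)$; this is the Fourier transform. The vector
$\delta_{I_\infty}$ is annihilated by $\gt n^-$. As in \eqref{scalar}, its
$\gt l$-weight is $\ell\chi+\tr|_{\gt n}$. In case (A), we have
$\gt n=I_0\otimes I_\infty^*$ and $\tr|_{\gt n}=2p\chi$. In case (C), we have
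$\gt n=\Lambda^2I_0$ and $\tr|_{\gt n}=(2p-1)\chi$. By the choice of $\ell$, the
weight is $q\chi$ in both cases. Therefore the two actions of $\gt k'$ on $S(\gt n)$
coincide, and the Fourier transform identifies $\cM_\ell(U)$ with
$\cD(\gt n^*)/\cD(\gt n^*)\psi(\h')$. (The centre of $\h$ maps to zero in $\cD_\ell$.)
This module is $p$-pure by Theorem~\ref{pencil}, and so is its smooth pull-back
\eqref{pull}.
\end{proof}

We have to show that the charts $Y^\circ$ detect every submodule of $\cM$. In case
(A), this requires a consequence of the Capelli identity.

\begin{lm}\label{capelli}
In case {\rm (A)}, the minors of order $p+1$ of $y$ and of $\eta$ belong to
$\cD\gt k$. In particular, $\rk y\le p$ and $\rk\eta\le p$ on $\Ch_B\cM$.
\end{lm}
\begin{proof}
By duality, it suffices to treat $y$. Let $\cD$ act faithfully on
$S(F\otimes W^*)$, the polynomials in $y$. Let $\tau':{\bf U}(\gt{gl}(F))\to\cD$ be the
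natural action. The symmetrised operator corresponding to $\xi\in\gt{gl}(F)$ is
$\tau'(\xi)+p\tr\xi$. By the Harish-Chandra isomorphism, there is a central element
$C\in{\bf U}(\gt{gl}(F))$ acting on the simple module of highest weight $\lambda$ by
\[
\prod_{i=1}^q(\lambda_i+2p+1-i).
\]
Since $q>2p=\dim W$, every highest weight of $S(F\otimes W^*)$ has $\lambda_{2p+1}=0$.
Hence $\tau'(C)=0$.

The minors of order $p+1$ span a sum of copies of $\Lambda^{p+1}F$. Under left
multiplication by $\tau'(\gt{gl}(F))$, their classes in $\cD/\cD\gt k$ span a sum of
copies of $\Lambda^{p+1}F\otimes\det^{-p}$. For this module, the factors of the above
product are $p+2-i>0$ for $i\le p+1$, and $p+1-i<0$ for $i>p+1$. So $C$ acts on it by
a non-zero scalar, and the classes vanish.
\end{proof}

\begin{ex}
Let $p=1$ and $q=3$, with coordinates $v_i,w_i$ on $\g_1$. Then $\tau(\g_0)$ is spanned
by the fields $e_{ij}=v_i\partial_{v_j}-w_j\partial_{w_i}$. One family of minors
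consists of the fields $m_{ij}=v_i\partial_{w_j}-v_j\partial_{w_i}$. Their symbols do
not vanish on $\cgo$, and yet
\[
m_{23}=m_{23}e_{11}+m_{31}e_{21}+m_{12}e_{31}.
\]
\end{ex}

\begin{lm}\label{cover}
For each non-zero submodule $\cF\subset\cM$, there is $I_0\in X$ such that
$\cF|_{Y^\circ}\ne0$.
\end{lm}
\begin{proof}
We may assume that $\cF$ is cyclic. Let $z$ be a general point of a component of
$\Ch_B\cF$. The ideal of this component is closed under the Poisson bracket. If
$\rk y=a$ at $z$, then the ideal contains the minors of order $a+1$ of $y$. Their
differentials at $z$ span $\Ker y\otimes(\im y)^\circ\subset F\otimes W^*$, where
$(\im y)^\circ$ is the annihilator of $\im y$.

In case (C), the subspace $\im y$ is isotropic, so $a\le2p$. Suppose that $a<2p$. Then
$\dim\Ker y=2q-a>q$ and $\dim(\im y)^\circ>2p$. Neither subspace is isotropic, so the
Poisson form does not vanish on their tensor product. This contradiction shows that
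$\im y\in X$.

In case (A), put $b=\rk\eta$. The differentials of the minors of order $b+1$ of $\eta$
span $\Ker\eta\otimes(\im\eta)^\circ\subset W\otimes F^*$. Suppose that $a+b<2p$. Then
$\Ker y\not\subset\im\eta$ and $\Ker\eta\not\subset\im y$, for dimension reasons. So
the two spaces of differentials pair non-trivially, which is again a contradiction. By
Lemma~\ref{capelli}, we obtain $a=b=p$. Since $\eta y=0$, this gives
$\Ker\eta=\im y\in X$.

In both cases, choose $I_0\in X$ complementary to $\im y$. Then $z$ projects into
$Y^\circ$. Take a homogeneous $g\in\C[Y]$ that vanishes outside $Y^\circ$ and has
$g(z)\ne0$. If $\cF|_{Y^\circ}$ were zero, a power of $g$ would annihilate the
generator of $\cF$. Then $g$ would vanish on $\Ch_B\cF$, which is false.
\end{proof}

\begin{thm}\label{pos}
Equality \LS\ holds for $(\gt{sl}_{p+q},\gt{sl}_p\oplus\gt{sl}_q\oplus\gt t_1)$ with
$q>2p$, and for $(\gt{sp}_{2p+2q},\gt{sp}_{2p}\oplus\gt{sp}_{2q})$ with $q\ge2p$.
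\end{thm}
\begin{proof}
Let $\cF\subset\cM$ be a non-zero submodule. Its defect is at most $p$, because
$\dim\cgo=n+p$. The defect is not changed by the isomorphisms $\cD\simeq\cD(Y)$. By
Lemma~\ref{cover} and Proposition~\ref{chart}, it is therefore at least $p$. Thus
$\cM$ is $p$-pure, and Lemma~\ref{pure} applies.
\end{proof}

For the orthogonal pairs, the analogous dual pair gives the answer already at the
level of symbols.

\begin{prop}\label{orth}
Equality \LS\ holds for $(\gt{so}_{p+q},\gt{so}_p\oplus\gt{so}_q)$.
\end{prop}
\begin{proof}
Let $p\le q$. Here $\VV=\Hom(\C^q,W)$, where $W=\C^p\otimes\C^2$ is symplectic. The
quadrics of $\gt{so}_q$ define the null-cone of ${\rm Sp}(W)$. This scheme is
Cohen--Macaulay of dimension $pq+\binom{p+1}2$ \cite[Theorem\,6.8]{HJPS}. The
$\binom p2$ quadrics of $\gt{so}_p$ cut out in it the commuting scheme, which has
dimension $pq+p$. So they form a regular sequence, and the commuting scheme is
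Cohen--Macaulay. It is irreducible by \cite[Sect.\,2]{PY}, and it is smooth over
$\{\delta\ne0\}$. Hence it is integral. Its coordinate ring maps onto $\gr\cM$, which
has the same dimension, so the two are equal. Thus $\cM$ is torsion-free.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) follows from Theorem~\ref{pos} and Example~\ref{exA}, together with
\cite{LS3} for $q=p$. Parts (ii) and (iii) are given by Theorem~\ref{pos} and
Proposition~\ref{orth}. Part (iv) is proved in Examples~\ref{exF}--\ref{exE78}. The
last statement is in Lemma~\ref{pure}.
\end{proof}

\section{The pairs that remain}\label{s5}

The pairs $(\gt{sp}_4,\gt{sp}_2\oplus\gt{sp}_2)$ and $(\gt{so}_8,\gt{gl}_4)$ are
isomorphic to orthogonal pairs, and $(\gt{so}_6,\gt{gl}_3)\simeq(\gt{sl}_4,\gt{gl}_3)$.
So \LS\ holds for all three. We do not know whether it holds in the following cases:
\begin{itemize}
\item[1)] $(\gt{sp}_{2p+2q},\gt{sp}_{2p}\oplus\gt{sp}_{2q})$, $\ 2\le p\le q<2p$;
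\item[2)] $(\gt{so}_{2m},\gt{gl}_m)$, $\ m\ge5$;
\item[3)] $(E_7,E_6\oplus\gt t_1)$.
\end{itemize}
In case 1), the parameter $\ell=q-2p+1$ is no longer positive, and the dimension count
in Lemma~\ref{cover} also breaks down. In case 3), and in case 2) with $m$ even, a
partial Fourier transform turns $\cM$ into a twisted module on the space of pencils in
a Jordan algebra. The twist is negative there, so the sign argument of
Lemma~\ref{weights}(ii) is not available. In the opposite direction,
Lemma~\ref{slice} shows that a failure for $(p,q)$ in case 1) would imply failure for
all $(p+k,q+k)$, and a failure for $m$ in case 2) would imply failure for all $m+2k$.

\end{document}
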